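\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title[The monotone Audin conjecture by a dimension count]
{The Maslov class of monotone Lagrangian tori by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Buhovsky's theorem that every monotone
Lagrangian torus in $\R^{2n}$ has minimal Maslov number $2$. We take
Gromov's perturbed holomorphic discs and require $n$ distinct boundary
points to lie on the $n$ coordinate subtori. If no holomorphic disc has
Maslov index $2$, the solutions form a compact $1$-manifold with a
single boundary point, which is impossible. The proof needs neither
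Floer homology nor a gluing theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:intro}

Let $L$ be a closed connected Lagrangian submanifold of
$\R^{2n}=\C^n$, with the standard symplectic form $\omega$. We write
$\mu$ for its Maslov class and $N_L$ for its minimal Maslov number; the
definitions are collected in Section~\ref{S:basic}. Audin~\cite{Au}
asked whether $N_L=2$ whenever $L$ is a torus. The purpose of this note
is to give a simple proof of the answer in the monotone case.

\begin{thm}[Buhovsky~\cite{Bu}; Fukaya--Oh--Ohta--Ono~\cite{FOOO}]
\label{T:Audin}
For all $n\geq1$, every monotone Lagrangian torus $L\subset\R^{2n}$ has
$N_L=2$.
\end{thm}

We deduce it from a statement in which monotonicity plays no role.
Closed hypersurfaces $H_1,\dots,H_n\subset L$ are said to be \emph{in
general position} if $\dim\bigcap_{j\in I}T_xH_j=n-|I|$ for every
$I\subset\{1,\dots,n\}$ and every $x\in\bigcap_{j\in I}H_j$.
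``Holomorphic'' always refers to the standard complex structure.

\begin{thm}\label{T:disc}
Suppose that $L\subset\C^n$ contains closed hypersurfaces
$H_1,\dots,H_n$ in general position with an odd number of common
points. Then $L$ bounds a non-constant holomorphic disc of Maslov index
at most $2$.
\end{thm}

Audin's question was answered for $n=2$ by Polterovich~\cite{P1} and
Viterbo~\cite{V}, and for monotone tori with $n\leq24$ by Oh~\cite{Oh}.
Buhovsky's proof of Theorem~\ref{T:Audin} makes Oh's spectral sequence
multiplicative; related results were obtained by Biran and
Cornea~\cite[Theorem 1.2.2]{BC}. Damian's proof~\cite{Da}, perhaps the
simplest so far, avoids products by lifting the Floer complex to the
universal cover. It still needs the construction of that complex, its
Hamiltonian invariance and its comparison with the Morse complex.
Without monotonicity the question was settled by Cieliebak and
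Mohnke~\cite{CM} by neck stretching. Another approach, through loop
spaces and virtual techniques, is due to Fukaya~\cite{Fu} and
Irie~\cite{Ir}. We do not recover the non-monotone case, since the disc
in Theorem~\ref{T:disc} might then have index $\leq0$.

Our argument uses only the general facts behind Gromov's theorem that
$\C^n$ has no closed exact Lagrangian submanifold: elliptic regularity,
the Riemann--Roch and Sard--Smale theorems, and Gromov compactness. The
idea is to place the $n$ constraints $u(z_j)\in H_j$ on a perturbed disc
$u$ at $n$ \emph{different} boundary points. Bubbling at one point then
destroys at most one constraint, which gains one dimension. If all
non-constant holomorphic discs have index at least $3$, it also costs
at least three dimensions. So it cannot happen in a one-dimensional
family. The bubbles are simply discarded: they are never glued back and
need not be regular.

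The perturbed equation and the passage to graphs are
Gromov's~\cite{Gr}; for totally real boundary conditions compare
Alexander~\cite{Al}. The work closest in method is that of
Polterovich~\cite{P1,P2} (see also~\cite{ALP}), who used Gromov's discs
to bound Maslov numbers and proved $N_L\leq n+1$ for monotone $L$.
Placing cohomological constraints at separate points of the domain is
familiar from the cup-length estimates of Hofer~\cite{Ho} and
Floer~\cite{Fl}. Our count is a geometric counterpart of the degree
argument in~\cite{Bu}, which is credited there to an idea of Seidel.
The contribution of this note is to combine these ideas in a single
moduli space, so that Floer theory is no longer needed.

In Section~\ref{S:main} we derive Theorems~\ref{T:Audin}
and~\ref{T:disc} from two properties of the moduli spaces.
Section~\ref{S:discs} sets up the analysis and states the general
results that we quote. The two properties are proved in
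Section~\ref{S:proofs}, and Section~\ref{S:basic} recalls the basic
notions.

\section{Proof of main results}\label{S:main}

Let $L,H_1,\dots,H_n$ be as in Theorem~\ref{T:disc}. Until the end of
the proof of that theorem, and throughout Sections~\ref{S:discs}
and~\ref{S:proofs}, we assume for contradiction that
\begin{equation}\tag{$*$}
 \text{every non-constant holomorphic disc with boundary on $L$ has }
 \mu\geq3 .
\end{equation}
Let $D\subset\C$ be the closed unit disc and
$\dbar=\partial/\partial\bar z$. Fix distinct points
$z_1,\dots,z_n\in\partial D$ and a smooth map $h\colon D\to\C^n$. For
$\alpha\in H_2(\C^n,L)$ and $I\subset\{1,\dots,n\}$, let $\M(\alpha,I)$
be the space of pairs $(u,s)$, where $s\geq0$ and
$u\colon(D,\partial D)\to(\C^n,L)$ is a smooth map with
\[
 \dbar u=sh,\qquad [u]=\alpha,\qquad
 u(z_j)\in H_j\ \text{ for all } j\in I .
\]
We do not divide by reparametrizations. Put $\M=\M(0,\{1,\dots,n\})$.
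For a suitable $h$ the following hold (Theorems~\ref{T:trans}
and~\ref{T:comp} below).

\begin{itemize}
\item[(A)] If $\mu(\alpha)\leq0$, then $\M(\alpha,I)$ is a manifold of
dimension $n+1+\mu(\alpha)-|I|$, with boundary $\{s=0\}$. In particular
it is empty when this number is negative.

\item[(B)] Every sequence in $\M$ has a subsequence $(u_\nu,s_\nu)$ for
which there are a finite set $Z\subset D$, a number $s\geq0$ and a
smooth map $u\colon(D,\partial D)\to(\C^n,L)$ with $\dbar u=sh$, such
that
\[
 s_\nu\to s,\qquad
 u_\nu\to u\ \text{ in } C^\infty_{\rm loc}(D\setminus Z),\qquad
 \mu(u)\leq-3|Z| .
\]
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:disc}]
By (A), $\M$ is a $1$-manifold whose boundary consists of holomorphic
discs in the class $0$. These are constant, so $\partial\M$ is
identified with $H_1\cap\dots\cap H_n$ and has an odd number of points.
To reach a contradiction it is enough to show that $\M$ is compact.

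Take a sequence in $\M$, apply (B), and put $I=\{j: z_j\notin Z\}$. The
points $z_j$ are distinct, so $|I|\geq n-|Z|$. For $j\in I$ we have
$u(z_j)=\lim u_\nu(z_j)\in H_j$. Thus $(u,s)\in\M([u],I)$, and this
space is not empty. Since $\mu(u)\leq0$, property (A) gives
\[
 0\ \leq\ n+1+\mu(u)-|I|\ \leq\ 1-3|Z|+|Z|\ =\ 1-2|Z| .
\]
Hence $Z=\emptyset$, and the subsequence converges smoothly on all of
$D$ to a point of $\M$. So $\M$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Audin}]
Identify $L$ with $\R^n/\Z^n$, with coordinates
$\theta_1,\dots,\theta_n$. The subtori $H_j=\{\theta_j=0\}$ are in
general position and have exactly one common point. By
Theorem~\ref{T:disc} there is a non-constant holomorphic disc $v$ with
boundary on $L$ and $\mu(v)\leq2$. Its area is positive, so $\mu(v)>0$
by monotonicity. As $L$ is orientable, $\mu$ takes only even values.
Therefore $\mu(v)=2$ and $N_L=2$.
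\end{proof}

\begin{rem}
Theorem~\ref{T:disc} applies whenever the ring $H^*(L;\Z_2)$ is
generated in degree one. Indeed, some product of $n$ classes of degree
one is then non-zero, and each factor is dual to the zero set of a
generic section of a real line bundle. For monotone $L\subset\C^n$ of
this kind we get $N_L\leq2$, as was already observed in~\cite{Bu}.
\end{rem}

\section{Perturbed discs and their graphs}\label{S:discs}

\subsection{The spaces of maps and perturbations}
Fix $p>2$. Let $\B(\alpha,I)$ be the set of $u\in W^{1,p}(D,\C^n)$ with
$u(\partial D)\subset L$, $[u]=\alpha$ and $u(z_j)\in H_j$ for $j\in I$.
It is a separable Banach manifold. Its tangent space at $u$ consists of
the $\xi\in W^{1,p}(D,\C^n)$ with
\begin{equation}\label{E:tangent}
 \xi(z)\in T_{u(z)}L\ \ (z\in\partial D),\qquad
 \xi(z_j)\in T_{u(z_j)}H_j\ \ (j\in I).
\end{equation}
We give $\M(\alpha,I)$ the topology of $\B(\alpha,I)\times\R$.

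Let $P$ be the separable Banach space of series
\[
 h(z)=\sum_{k,l\geq0}c_{kl}z^k\bar z^l,\qquad c_{kl}\in\C^n,\qquad
 \|h\|=\sum_{k,l\geq0}k!\,l!\,|c_{kl}|<\infty .
\]
Its elements are smooth on $\C$. Restriction to $D$ is a bounded map
$P\to L^p(D,\C^n)$, whose image is dense because it contains the
polynomials in $z,\bar z$.

\subsection{Graphs}
Given $h\in P$, put $G(z)=\sum c_{kl}z^k\bar z^{l+1}/(l+1)$, so that
$\dbar G=h$. Consider the properly embedded submanifold
\[
 K=\{(z,t,x-tG(z)) : z\in\partial D,\ t\in\R,\ x\in L\}
 \subset\C\times\C\times\C^n
\]
of dimension $n+2$. It is totally real. Indeed, a vector in
$TK\cap iTK$ has vanishing first two components, and so its last
component lies in $TL\cap iTL=0$. If $\dbar u=sh$ with $s\in\R$ and
$u(\partial D)\subset L$, then
\[
 \hat u(z)=(z,\ s,\ u(z)-sG(z))
\]
is a holomorphic disc in $\C^{n+2}$ with boundary on $K$. We recover $u$
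as $\rho\circ\hat u$, where
\[
 \rho\colon(\C^{n+2},K)\to(\C^n,L),\qquad \rho(z,t,w)=w+tG(z).
\]

\subsection{Quoted results}
In (1) and (4), $K\subset\C^N$ is any properly embedded totally real
submanifold of dimension $N$.

\begin{enumerate}
\item \emph{Regularity} \cite[Theorem B.4.1]{MS}. A holomorphic map
$(D,\partial D)\to(\C^N,K)$ of class $W^{1,p}$ is smooth up to the
boundary.

\item \emph{Riemann--Roch} \cite[Theorem C.1.10]{MS}. Let
$u\colon(D,\partial D)\to(\C^n,L)$ be smooth. The operator $\dbar$, from
the space of $\xi\in W^{1,p}(D,\C^n)$ with $\xi(z)\in T_{u(z)}L$ on
$\partial D$ to $L^p(D,\C^n)$, is Fredholm of index $n+\mu(u)$.

\item \emph{Sard--Smale} \cite{Sm}. The regular values of a smooth
Fredholm map between separable Banach manifolds form a residual set.

\item \emph{Gromov compactness} \cite[Theorem 1.1]{FZ}. Let
$w_\nu\colon(D,\partial D)\to(\C^N,K)$ be uniformly bounded holomorphic
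discs of bounded area. After passing to a subsequence, there is a
finite tree with the following data at each vertex $a$: a holomorphic
disc $w_a$ with boundary on $K$, a set $Z_a\subset D$ having one point
for each edge at $a$, and automorphisms $\varphi_{a,\nu}$ of $D$. They
satisfy:
\begin{enumerate}
\item[(i)] $w_\nu\circ\varphi_{a,\nu}\to w_a$ in
$C^\infty_{\rm loc}(D\setminus Z_a)$;
\item[(ii)] $[w_\nu]=\sum_a[w_a]$ in $H_2(\C^N,K)$;
\item[(iii)] if $w_a$ is constant, there are at least two edges at $a$.
\end{enumerate}
\end{enumerate}

The stable maps of~\cite{FZ} may in general have sphere components.
These do not occur in $\C^N$, because holomorphic spheres there are
constant and an outermost one would violate stability.

Applying (1) to $\hat u$ shows that every solution $u\in\B(\alpha,I)$ of
$\dbar u=sh$ is smooth. It remains to prove the following two
statements, which together provide an $h$ satisfying both (A) and (B).

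\begin{thm}\label{T:trans}
Assume $(*)$. There exists $h\in P$ with $\int_Dh\neq0$ for which
{\rm(A)} holds.
\end{thm}

\begin{thm}\label{T:comp}
Assume $(*)$. Then {\rm(B)} holds for every $h\in P$ with
$\int_Dh\neq0$.
\end{thm}

\section{Transversality and compactness -- proofs}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:trans}]
Fix $(\alpha,I)$ with $\mu(\alpha)\leq0$, and consider the smooth map
\[
 F\colon\B(\alpha,I)\times\R\times P\to L^p(D,\C^n),\qquad
 F(u,s,h)=\dbar u-sh .
\]
At a zero of $F$ we have
\[
 dF(\xi,\sigma,\eta)=D_u\xi-\sigma h-s\eta ,
\]
where $D_u$ is the restriction of $\dbar$ to the
space~\eqref{E:tangent}. The $|I|$ conditions at the distinct points
$z_j$ are independent. So by Riemann--Roch, $D_u$ is Fredholm of index
$n+\mu(\alpha)-|I|$. We check that $dF$ is onto.

If $s\neq0$, the image of $dF$ is closed, because it contains the image
of the Fredholm operator $D_u$. It is also dense, because it contains
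the image of $P$.

If $s=0$, then $u$ is holomorphic with $\mu(u)\leq0$. By $(*)$ it is
constant, with value $x$ say, and $\alpha=0$. An element
$\xi\in\ker D_u$ is holomorphic with boundary values in the fixed
Lagrangian subspace $T_xL$. Its component in $iT_xL$ is harmonic and
vanishes on $\partial D$, hence on $D$. So $\xi$ is constant. Thus
$\ker D_u=\bigcap_{j\in I}T_xH_j$ has dimension $n-|I|$, which is the
index. Therefore $D_u$ itself is onto.

It follows that $F^{-1}(0)$ is a separable Banach manifold, and that its
projection to $P$ is Fredholm of index $n+1+\mu(\alpha)-|I|$ (see
\cite[Lemma A.3.6]{MS} for the linear algebra). There are countably many
pairs $(\alpha,I)$, and $\{h:\int_Dh\neq0\}$ is open and non-empty in
$P$. By Sard--Smale this set contains a common regular value $h$ of all
the projections with $\mu(\alpha)\leq0$.

Each fibre over $h$ is then a manifold of dimension
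$n+1+\mu(\alpha)-|I|$, and $\M(\alpha,I)$ is its part $\{s\geq0\}$. At a
point of the fibre with $s=0$ we can solve $D_u\xi=h$, and $(\xi,1)$ is
tangent to the fibre. So $0$ is a regular value of the function $s$, and
$\M(\alpha,I)$ is a manifold with boundary $\{s=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:comp}]
We first bound the graphs. For $(u,s)\in\M$, Stokes' theorem gives
\[
 s\,\Bigl|\int_Dh\Bigr|=\Bigl|\frac1{2i}\int_{\partial D}u\,dz\Bigr|
 \leq\pi\max_{x\in L}|x| ,
\]
so $s$ is bounded on $\M$. By the maximum principle, the discs $\hat u$
are then uniformly bounded. Write $\partial=\partial/\partial z$. Since
$[u]=0$, we have
\[
 0=\int_Du^*\omega=\|\partial u\|_{L^2}^2-\|\dbar u\|_{L^2}^2 ,
\]
so $\|\partial u\|_{L^2}=s\|h\|_{L^2}$. Hence the area
$\pi+\|\partial u-s\,\partial G\|_{L^2}^2$ of $\hat u$ is bounded too.

Now let $(u_\nu,s_\nu)$ be a sequence in $\M$. Pass to a subsequence for
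which $s_\nu\to s$ and Gromov compactness applies to $w_\nu=\hat u_\nu$.
By (i), the second component of each $w_a$ is the constant $s$. The
first component of $w_a$ is a holomorphic map
$(D,\partial D)\to(\C,\partial D)$, that is, a finite Blaschke product.
By (ii), the degrees of these products add up to $1$. So the first
component is an automorphism $\psi$ of $D$ at one vertex $o$, and is
constant at all the others.

The first component of (i) at $o$ says that $\varphi_{o,\nu}\to\psi$ on
$D\setminus Z_o$. A M\"obius transformation depends continuously on its
values at three points, so $\varphi_{o,\nu}\to\psi$ in
$\operatorname{Aut}(D)$. Put
\[
 Z=\psi(Z_o),\qquad u=\rho\circ w_o\circ\psi^{-1}.
\]
Then $u_\nu=\rho\circ w_\nu$ converges to $u$ in
$C^\infty_{\rm loc}(D\setminus Z)$. Moreover
$w_o\circ\psi^{-1}(z)=(z,s,f(z))$ with $f$ holomorphic, so $u=f+sG$ and
$\dbar u=sh$.

For $a\neq o$ the first two components of $w_a$ are constant. Hence
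$v_a=\rho\circ w_a$ is a holomorphic disc with boundary on $L$, and it
is constant only if $w_a$ is. Beyond each of the $|Z|$ edges at $o$ lies
a leaf of the tree. So by (iii), at least $|Z|$ of the discs $v_a$ are
non-constant. Applying $\rho_*$ to (ii) gives
$0=[u]+\sum_{a\neq o}[v_a]$, and by $(*)$ we conclude that
\[
 \mu(u)=-\sum_{a\neq o}\mu(v_a)\leq-3|Z| . \qedhere
\]
\end{proof}

\section{Basic notions}\label{S:basic}

\subsection{The Maslov class}
For $x\in L$, the vectors of an orthonormal basis of $T_xL$ are the
columns of a unitary matrix $U$, and $(\det U)^2\in S^1$ depends only on
$x$. The Maslov index $\mu(u)$ of a map
$u\colon(D,\partial D)\to(\C^n,L)$ is the winding number of this
function along $u|_{\partial D}$. It defines a homomorphism $\mu$ on
$H_2(\C^n,L)\cong H_1(L;\Z)$, a countable group all of whose elements
are represented by discs. The minimal Maslov number $N_L$ is the
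non-negative generator of the image of $\mu$. If $L$ is oriented, then
$\det U$ is itself well defined by using positive bases, so $\mu$ takes
even values.

\subsection{Area and monotonicity}
The symplectic area $\int_Du^*\omega$ depends only on the class
$[u]\in H_2(\C^n,L)$, and it is positive for a non-constant holomorphic
disc. The submanifold $L$ is monotone if there is $\lambda>0$ with
$\mu(u)=\lambda\int_Du^*\omega$ for all $u$.

\end{document}
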